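\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\pf}{\mathcal P_{\mathrm f}}
\newcommand{\vb}{\overline\varphi}
\newcommand{\tl}{\trianglelefteq}
\newcommand{\es}{\langle\rangle}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}

\title[Maximal Order Types of Transfinite Sequences]{Maximal Order Types of Transfinite Sequences\\ and the Veblen Hierarchy}
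\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
C.~Nash-Williams proved in 1965 that the transfinite sequences with finite range over a well quasi order~$Q$ are well quasi ordered. The problem of finding their maximal order type, in terms of the maximal order type of~$Q$ and a bound~$\alpha$ on the length, goes back to work of D.~Schmidt from 1979. Recent results have reached $\alpha=\omega^\omega$. We determine the maximal order type for every~$Q$ and every $\alpha=\omega^\lambda$ with a countable limit exponent. It is given by a composition of Veblen functions, which is read off from the Cantor normal form of~$\lambda$. For all other countably infinite~$\alpha$, we obtain bounds that are optimal in the limit. The proof has parallels with the strategy by which J.~Aguilera, A.~Freund and A.~Weiermann have bounded Bachmann-Howard fixed points through induction on dilators.
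\end{abstract}

\maketitle

\section{Introduction}

A quasi order~$Q$ is a well quasi order (wqo) if it contains no infinite bad sequence, where $q_0,q_1,\ldots$ is called bad if we have $q_i\not\leq q_j$ for all~$i<j$. The size of a wqo can be measured by an ordinal. Indeed, D.~de Jongh and R.~Parikh~\cite{dJP} have shown that there is a largest order type among the linear extensions of~$Q$ (with equivalent elements identified). It is called the maximal order type and denoted by~$o(Q)$. Each theorem that constructs new wqos from old ones thus comes with a quantitative question. For G.~Higman's order~$Q^*$ of finite sequences, the answer is classical. We state the part that will be needed.

\begin{theorem}[{\cite{dJP,schmidt}}]\label{thm:higman}
Any wqo~$Q$ satisfies $o(Q^*)\leq\omega^{\omega^{o(Q)+1}}$. When $o(Q)$ is infinite, we also have $o(Q^*)\geq\omega^{\omega^{o(Q)}}$.
\end{theorem}

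Higman's order extends to sequences of ordinal length. We write $u\leq v$ if there is a strictly increasing map~$f$ from the positions of~$u$ to those of~$v$ such that we always have $u(i)\leq_Q v(f(i))$. Let $S_\alpha(Q)$ be the resulting quasi order on the sequences that have length below~$\alpha$ and assume only finitely many values. C.~Nash-Williams~\cite{NW} proved that $S_\alpha(Q)$ is a wqo whenever~$Q$ is, after P.~Erd\H{o}s and R.~Rado~\cite{ER} had treated lengths below~$\omega^\omega$.

The problem of bounding $o(S_\alpha(Q))$ in terms of $\alpha$ and~$o(Q)$ goes back to the Habilitationsschrift of D.~Schmidt~\cite{schmidt} (see~\cite{altman} for its history). H.~Altman~\cite{altman} has given upper bounds for $\alpha=\omega^k$ with finite~$k$, which involve $k+1$ exponentials. Recently, A.\,D.~Chopra and F.~Pakhomov~\cite{CP} have computed the maximal order types of the finite leaf-labelled trees that correspond to~$\alpha=\omega^\omega$. Both results rely on the fact that sequences of these lengths are described by finite terms over~$Q$. For longer sequences, Pakhomov and G.~Sold\`a~\cite{PS} have shown that the theorem of Nash-Williams is provable in the theory~$\mathsf{ATR}_0$ from reverse mathematics. This points to the Veblen hierarchy. As far as we know, however, no maximal order type has been determined for any $\alpha>\omega^\omega$ and non-trivial~$Q$.

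In the present paper, we treat sequences of all countable lengths. To state the result, we recall that the Veblen hierarchy starts with $\varphi_0(\xi)=\omega^\xi$, while $\varphi_\beta$ for $\beta>0$ enumerates the common fixed points of the previous functions. Its variant without fixed points (see~\cite{schuette}) is given by
\begin{equation*}
\vb_\beta(\xi)=\begin{cases}
\varphi_\beta(\xi+1) & \text{if $\xi=\xi_0+n$ with $n<\omega$ and $\varphi_\beta(\xi_0)\in\{\beta,\xi_0\}$},\\
\varphi_\beta(\xi) & \text{otherwise}.
\end{cases}
\end{equation*}
For an ordinal $\delta=\omega^{\beta_1}+\ldots+\omega^{\beta_k}$ with $\beta_1\geq\ldots\geq\beta_k$, we put
\begin{equation*}
\Phi_\delta=\varphi_{\beta_1}\circ\ldots\circ\varphi_{\beta_k},
\end{equation*}
where $\Phi_0$ is the identity. The function $\Phi_\delta$ is strictly increasing and continuous. It can be seen as the $\delta$-th iterate of exponentiation (cf.~the hyperations of D.~Fern\'andez-Duque and J.~Joosten~\cite{FJ}). Our main result reads as follows.

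\begin{theorem}\label{thm:main}
Consider a limit ordinal $\lambda\leq\omega_1$ and write $\lambda=\gamma+\omega^\beta$ by splitting off the last summand of its Cantor normal form. For any wqo~$Q$ with $o(Q)=2+\xi$, we have
\begin{equation*}
o\big(S_{\omega^\lambda}(Q)\big)=\Phi_\gamma\big(\vb_\beta(\xi)\big).
\end{equation*}
\end{theorem}

The excluded case of $o(Q)\leq 1$ is trivial, since sequences are then compared by length. For $\lambda=\omega$ we are in the situation of~\cite{CP}. To illustrate the other cases, we list some values for sequences over two letters:
\begin{equation*}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccccc}
\alpha & \omega^\omega & \omega^{\omega\cdot2} & \omega^{\omega^2} & \omega^{\omega^2+\omega} & \varepsilon_0 & \Gamma_0 & \omega_1\\ \hline
o(S_\alpha(2)) & \varepsilon_0 & \varepsilon_{\varepsilon_0} & \varphi_2(0) & \varphi_2(\varepsilon_0) & \varphi_{\varepsilon_0}(0) & \varphi_{\Gamma_0}(1) & \varphi_{\omega_1}(1)
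\end{array}
\end{equation*}

The bounds $\alpha=\omega^\lambda$ with limit exponent are those infinite ones for which $S_\alpha(Q)$ is closed under $\omega$-fold repetition. For the remaining~$\alpha$, we do not compute the value at each individual~$Q$. Instead, we find the least bound that covers all~$Q$ below a sufficiently closed ordinal.

\begin{theorem}\label{thm:all}
Consider an infinite ordinal $\alpha\leq\omega_1$. If we have $\omega^k\leq\alpha<\omega^{k+1}$ with $k<\omega$, put $\delta=k+1$. Otherwise, let $\delta$ be minimal with $\alpha\leq\omega^\delta$. When we have $\xi=\omega^\rho$ for a limit ordinal~$\rho$, we get
\begin{equation*}
\sup\big\{o(S_\alpha(Q))\,\big|\,Q\text{ is a wqo with }o(Q)<\xi\big\}=\Phi_\delta(\xi).
\end{equation*}
\end{theorem}

The case of $\alpha<\omega^\omega$, in which the upper bound is essentially that of~\cite{altman}, has been included for completeness. In both theorems, $Q$ can have any cardinality. Sequences of uncountable length are not considered.

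Our strategy has a parallel in a paper of J.~Aguilera, A.~Freund and A.~Weiermann~\cite{AFW}. In order to compare Bachmann-Howard fixed points with a functor that is defined in a quite different way, they give recursive clauses for both and then argue by induction on dilators. Sums are handled by a composition law, while the crucial dilators of type~$\Omega$ are handled by a closure property of the values. We do not apply the theorems of~\cite{AFW}. In our case the induction is lexicographic and can be phrased in terms of the dilators $X\mapsto X\cdot\beta+\xi$, along which $\vb$ has a recursive characterization (see Section~\ref{sect:dil}). After a known translation from sequences into hereditary sets (see Section~\ref{sect:sets}), we prove a composition law and a closure property for the latter, which yield the lower bounds (see Section~\ref{sect:lower}). The upper bounds rely on a Ramsey theorem (see Section~\ref{sect:ramsey}). It shows that any large family of bad sequences can be thinned out to one that belongs to a predecessor of the given dilator (see Section~\ref{sect:upper}).

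\section{Preliminaries~I: Sequences and Hereditary Sets}\label{sect:sets}

In this section, we collect some facts about maximal order types. We then recall how transfinite sequences can be described by sets with urelements.

A map $g:P\to Q$ between quasi orders is called order reflecting if $g(p)\leq g(p')$ entails $p\leq p'$. We write $P\tl Q$ if such a map exists. When $Q$ is a wqo, it follows that $P$ is a wqo with $o(P)\leq o(Q)$. The following facts will be used freely (see~\cite{dJP,KT}). For any wqo~$Q$, the value $o(Q)$ is the largest ordinal~$\zeta$ with $\zeta\tl Q$, and we have
\begin{equation}\label{eq:residual}
o(Q)=\sup\{o(L_Q(q))+1\,|\,q\in Q\}\quad\text{for}\quad L_Q(q)=\{p\in Q\,|\,q\not\leq p\}.
\end{equation}
The maximal order types of the disjoint union $P\sqcup Q$ and of the product $P\times Q$ (ordered componentwise) are the natural sum and product of $o(P)$ and~$o(Q)$.

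Let $\pf(Q)$ consist of the non-empty finite subsets of~$Q$, where $a\leq b$ means that each element of~$a$ lies below some element of~$b$. Here and in the following, `below' refers to~$\leq$ when we speak about a quasi order. The operations $\sqcup,\times$ and $\pf$ are monotone with respect to~$\tl$. We write $\mathbb N^m$ for the product of $m$ copies of the order~$\omega$. The next lemma uses a well-known coding of Cantor normal forms.

\begin{lemma}\label{lem:exp}
We have $\Phi_m(\zeta)\times B\tl\pf^m(\zeta\times\mathbb N^m\times B)$ for any ordinal $\zeta>0$, any quasi order~$B$ and any~$m<\omega$.
\end{lemma}
\begin{proof}
By iteration, it suffices to consider $m=1$. For $\eta<\omega^\zeta$, write $1+\eta$ in Cantor normal form $\omega^{\zeta_0}+\ldots+\omega^{\zeta_l}$ and map $(\eta,b)$ to $\{(\zeta_i,i,b)\,|\,i\leq l\}$. Assume that this set lies below the one for $(\eta',b')$. Then we have $b\leq b'$, and each $i\leq l$ admits a~$j\geq i$ with $\zeta_i\leq\zeta'_j\leq\zeta'_i$. This yields $\eta\leq\eta'$.
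\end{proof}

We now iterate the powerset into the transfinite.

\begin{definition}\label{def:H}
For a quasi order~$Q$, we generate $H(Q)$ as follows. Each $q\in Q$ is included as an urelement, with $\supp(q)=\{q\}$ and $\rk(q)=0$. A non-empty countable set $x\subseteq H(Q)$ is included if $\supp(x)=\bigcup_{x'\in x}\supp(x')$ is finite, and we then put $\rk(x)=\sup\{\rk(x')+1\,|\,x'\in x\}$. For an urelement~$p$ and a set~$x$, we stipulate
\begin{align*}
p\leq y\quad&\Leftrightarrow\quad p\leq_Q q\text{ for some }q\in\supp(y),\\
x\leq y\quad&\Leftrightarrow\quad\text{$y$ is a set and each $x'\in x$ admits a $y'\in y$ with $x'\leq y'$}.
\end{align*}
Finally, we put $H_\delta(Q)=\{x\in H(Q)\,|\,\rk(x)<1+\delta\}$.
\end{definition}

Note that we have $H_0(Q)=Q$ and that $\pf^m(Q)$ is a suborder of~$H_m(Q)$. By relabelling urelements, we see that $P\tl Q$ entails $H_\delta(P)\tl H_\delta(Q)$. For $x\in H(Q)$ and a countable ordinal~$\eta$, we define the tower $\tau_\eta(x)$ of rank $\rk(x)+\eta$ by
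\begin{equation*}
\tau_0(x)=x\quad\text{and}\quad\tau_\eta(x)=\{\tau_\theta(x)\,|\,\theta<\eta\}\text{ for }\eta>0.
\end{equation*}

To each $x\in H(Q)$ we assign a sequence~$\sigma(x)$. For $q\in Q$, let $\sigma(q)$ consist of the single entry~$q$. For a set~$x$, pick an enumeration $x_0,x_1,\ldots$ in which each element occurs infinitely often, and let $\sigma(x)$ be the concatenation $\sum_{n<\omega}\sigma(x_n)$. Inductively, $\sigma(x)$ has length $\omega^{\rk(x)}$ and range~$\supp(x)$. It is indecomposable, i.\,e., it embeds into each of its non-empty tails. Two sequences are called equivalent if each embeds into the other. The following correspondence has its roots in the work of Nash-Williams and was made explicit by Pakhomov and Sold\`a~\cite{PS}. We include a proof of the version that we need.

\begin{lemma}\label{lem:sigma}
(a) We have $x\leq y$ precisely when we have $\sigma(x)\leq\sigma(y)$.

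(b) Any $u\in S_{\omega_1}(Q)$ is equivalent to a finite sum $\sigma(x_1)+\ldots+\sigma(x_n)$, where each set $\supp(x_i)$ is contained in the range of~$u$.
\end{lemma}
\begin{proof}
First note that an indecomposable sequence that embeds into a finite sum will embed into one of the summands, namely the last one that meets the image.

(a) We use induction on~$x$. The claim is immediate unless $x$ and $y$ are both sets. Given $x\leq y$, each summand of $\sigma(x)$ embeds into infinitely many summands of~$\sigma(y)$, which yields $\sigma(x)\leq\sigma(y)$. Conversely, an embedding of $\sigma(x)$ into $\sigma(y)$ maps each summand $\sigma(x')$ into a proper initial segment. So we get $\sigma(x')\leq\sigma(y')$ and hence $x'\leq y'$ for some $y'\in y$.

(b) We use induction on the length of~$u$, which we may assume to be positive. By the theorem of Nash-Williams, some non-empty tail~$w$ of~$u$ is minimal under embeddability and hence indecomposable. The induction hypothesis covers the part before~$w$. Unless $w$ has a single entry, its length is a limit, so that $w$ is a sum of $\omega$ shorter sequences. When we apply the induction hypothesis to these, we obtain an equivalent sum $\sum_{n<\omega}\sigma(y_n)$, which does still embed into each of its tails. As in~(a), it follows that each~$n$ admits infinitely many~$m$ with $y_n\leq y_m$. Thus $w$ is equivalent to $\sigma(\{y_n\,|\,n<\omega\})$.
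\end{proof}

In particular, $H(Q)$ is a quasi order, and it is a wqo when the same holds for~$Q$. We also see that $x\in y$ entails $x\leq y$, which entails $\rk(x)\leq\rk(y)$.

\section{Preliminaries~II: The Veblen Function along Dilators}\label{sect:dil}

In this section, we describe the instance of induction on dilators that underlies our proof, and we characterize $\vb$ by the corresponding recursion.

Dilators are the endofunctors of well orders that preserve direct limits and pullbacks. They were introduced by J.-Y.~Girard~\cite{girard}, who divided them into the types $0,1,\omega,\Omega$ and defined predecessors for each type (see Section~3 of~\cite{AFW}). We only need the dilators
\begin{equation*}
D_{\beta,\xi}(X)=X\cdot\beta+\xi,
\end{equation*}
for which these notions are very explicit. The dilator $D_{\beta,\xi}$ is a sum of $\beta$ copies of the identity and $\xi$ copies of the constant~$1$. It has type~$\Omega$ precisely when it has the form~$D_{\beta'+1,0}$. In this case, separation of variables replaces the last copy of the identity by an arbitrary ordinal~$\zeta$, which yields the predecessors~$D_{\beta',\zeta}$. In the other cases, the predecessors are initial parts of the sum. If we close under transitivity, we find that $D_{\beta',\xi'}$ precedes $D_{\beta,\xi}$ precisely when we have
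\begin{equation*}
\beta'<\beta\quad\text{or}\quad\beta'=\beta\text{ and }\xi'<\xi.
\end{equation*}
So induction on our dilators amounts to a lexicographic induction. For $\beta>0$, the predecessors form a proper class. As in the guarded recursion of~\cite{AFW}, one obtains a set by imposing a bound on~$\xi'$. The following standard fact shows that the value of the recursion can itself serve as this bound. It exhibits $\vb$ as a collapsing function in the sense of~\cite{RW}.

\begin{proposition}\label{prop:veblen}
For $\beta>0$, the ordinal $\vb_\beta(\xi)$ is the least limit~$\kappa$ such that
\begin{enumerate}[label=(\roman*)]
\item we have $\beta,\xi<\kappa$,
\item we have $\vb_\beta(\xi')<\kappa$ for all $\xi'<\xi$,
\item we have $\vb_{\beta'}(\zeta)<\kappa$ for all $\beta'<\beta$ and $\zeta<\kappa$.
\end{enumerate}
A limit $\kappa$ satisfies~(iii) precisely when it lies in the range of~$\varphi_\beta$.
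\end{proposition}
\begin{proof}
The last claim follows from $\varphi_{\beta'}(\zeta)\leq\vb_{\beta'}(\zeta)\leq\varphi_{\beta'}(\zeta+1)$ and the continuity of~$\varphi_{\beta'}$. So we look for the least value of $\varphi_\beta$ that satisfies (i) and~(ii). For $\xi=0$ this is $\varphi_\beta(0)$, except when the latter equals~$\beta$. When $\xi$ is a limit, the ordinals in~(ii) have supremum~$\varphi_\beta(\xi)$, which is the desired value except when it equals~$\xi$. In both exceptional cases, we must take $\varphi_\beta(\xi+1)$. For $\xi=\xi'+1$, we obtain the next value of $\varphi_\beta$ after~$\vb_\beta(\xi')$. This agrees with the definition of~$\vb$.
\end{proof}

For later use, we note that any value of $\varphi_\beta$ is at least~$\omega^\beta$. When we have $\beta>0$, it is an $\varepsilon$-number.

\section{Recursive Clauses for Hereditary Sets}\label{sect:lower}

In this section, we show that the maximal order type of $H_{\omega^\beta}(2+\xi)$ satisfies the clauses from Proposition~\ref{prop:veblen}. The main task is to map hereditary sets over $H_\gamma(Q)$ back into~$H(Q)$. We begin with the case of a single finite set.

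\begin{lemma}\label{lem:pf}
We have $\pf(H_\gamma(Q))\tl H_\gamma(Q)$ for any infinite~$\gamma$.
\end{lemma}
\begin{proof}
By recursion on the maximal rank $\rho$ of an element of~$a$, we define
\begin{equation*}
F(a)=(a\cap Q)\cup\{F(a')\,|\,a'\text{ is a non-empty finite subset of a set }z\in a\}.
\end{equation*}
Then $F(a)$ has rank at most $1+\rho<\gamma$, and its support is contained in $\bigcup_{z\in a}\supp(z)$. Assume that $z\in a$ lies below no element of~$b$. We derive $F(a)\not\leq F(b)$ by induction on~$\rho$. If $z$ is an urelement, it lies in $F(a)$ and below no element of~$F(b)$. Otherwise, pick a non-empty finite $a'\subseteq z$ that contains, for each set $z'\in b$, an element that lies below no element of~$z'$. Inductively, we get $F(a')\not\leq F(b')$ for all $b'\subseteq z'\in b$. Since $F(a')$ is a set, it lies below no urelement either.
\end{proof}

The following composition law plays the role of Proposition~5.7 in~\cite{AFW}. One might expect that it is proved by substituting elements of $H_\gamma(Q)$ for the urelements from~$P$. But this map need not reflect the order, and it leads to ranks around $\gamma+\delta$ rather than~$\delta+\gamma$. Instead, we descend in the outer set and in all of its finitely many labels at the same time.

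\begin{proposition}\label{prop:compose}
Consider $\delta=\omega^\beta$ with $0<\beta<\omega_1$. If we have $P\sqcup P\tl H_\gamma(Q)$, then we get $H_\delta(P)\tl H_{\delta+\gamma}(Q)$.
\end{proposition}
\begin{proof}
Put $Z=H_\gamma(Q)$. The elements of $H_\delta(Z)$ will be called terms. To avoid confusion, we write $[z]$ when $z\in Z$ is used as an urelement of~$H_\delta(Z)$. Such a term is called a leaf, and all other terms are called compound. The labels of a term~$x$ are the elements of $\supp(x)\subseteq Z$. Its subterms are $x$ itself and, if $x$ is compound, the subterms of its elements. By recursion on~$x$, we declare that $x\rhd y$ holds in the following cases:
\begin{enumerate}[label=(\roman*)]
\item we have $x=[z]$, and $z$ lies below no label of~$y$,
\item both terms are compound, and some $x'\in x$ satisfies $x'\rhd y'$ for all $y'\in y$,
\item $x$ is compound and we have $y=[z']$, where $z'$ lies in~$Q$ or some label of~$x$ does not lie below~$z'$.
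\end{enumerate}
An induction on~$x$ shows the following:
\begin{equation}\label{eq:label}
\text{If some label of $x$ lies below no label of~$y$, then we have $x\rhd y$.}
\end{equation}

Our first aim is to translate $H_\delta(P)$ into terms. Let $g_0,g_1:P\to Z$ be the two halves of an order reflecting map from $P\sqcup P$ into~$Z$. We define $G:H_\delta(P)\to H_\delta(Z)$ by $G(p)=\{[g_0(p)],[g_1(p)]\}$ for urelements and $G(x)=\{G(x')\,|\,x'\in x\}$ for sets. Note that all values are compound. We claim
\begin{equation}\label{eq:G}
x\not\leq y\quad\Rightarrow\quad G(x)\rhd G(y).
\end{equation}
When $x$ is an urelement, this holds by~(\ref{eq:label}). When $x$ and $y$ are sets, it follows inductively by~(ii). Now assume that $x$ is a set while $y$ is an urelement. For any $x'\in x$, the term $G(x')$ has labels in the ranges of both $g_0$ and~$g_1$. So (\ref{eq:label}) yields $G(x')\rhd[g_i(y)]$ for both $i<2$, and we can again conclude by~(ii).

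Next, we explain how labels are unfolded. To form an expansion $x^+$ of a term~$x$, choose an ordinal $\eta<\delta$ and a non-empty finite set $a_z\subseteq z$ for each label $z\notin Q$ of~$x$. Then replace each leaf $[z]$ with $z\notin Q$ by the tower $\tau_\eta(\widehat a_z)$, where we write $\widehat a_z=\{[z_0]\,|\,z_0\in a_z\}$. The result has finitely many labels and rank at most $1+\eta+\rk(x)<\delta$, so that it is a term. Each term has countably many expansions, and an expansion of a term induces expansions of its subterms.

Given terms $x$ and~$y$, we form a particular expansion~$x^+$ by taking $\eta=\rk(y)+1$ and by choosing the sets $a_z$ as follows: for each label $z'\notin Q$ of~$y$ with $z\not\leq z'$, the set $a_z$ contains an element that lies below no element of~$z'$. We claim that
\begin{equation}\label{eq:expand}
x_0\rhd y_0\quad\Rightarrow\quad x_0^+\rhd y_0^+
\end{equation}
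holds for all subterms $x_0$ of~$x$ and $y_0$ of~$y$, where $x_0^+$ is induced by~$x^+$ while $y_0^+$ is an arbitrary expansion of~$y_0$. The proof is by induction on~$x_0$, which immediately covers case~(ii).

In case~(iii) with $z'\in Q$, the same case applies to $x_0^+$ and $y_0^+=[z']$. For $z'\notin Q$, we are given a label $z\not\leq z'$ of~$x_0$. Then some label of $x_0^+$ lies below no element of~$z'$, namely $z$ itself if we have $z\in Q$, and an element of~$a_z$ otherwise. As the labels of $y_0^+$ are elements of~$z'$, we can invoke~(\ref{eq:label}).

In case~(i) with $z\in Q$, we have $x_0^+=[z]$. Each label of $y_0^+$ lies below a label of~$y_0$, so that (i) does still apply. For $z\notin Q$, we show
\begin{equation*}
\tau_\theta(\widehat a_z)\rhd y_1^+\quad\text{whenever }\rk(y_1)<\theta<\delta
\end{equation*}
by a side induction over the subterms $y_1$ of~$y_0$. When $y_1=[z']$ is a leaf, this holds by~(iii) for $z'\in Q$, and by~(\ref{eq:label}) and the choice of~$a_z$ for $z'\notin Q$. When $y_1$ is compound, the side induction hypothesis shows that the element $\tau_{\rk(y_1)}(\widehat a_z)$ of $\tau_\theta(\widehat a_z)$ is a witness for~(ii). With $y_1=y_0$ and $\theta=\eta$, this completes the proof of~(\ref{eq:expand}).

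Call a term regular if it is compound or of the form $[q]$ with $q\in Q$. All expansions are regular. We map the regular terms into $H(Q)$ by setting $F([q])=q$ and
\begin{equation*}
F(x)=\{F(x_0^+)\,|\,x_0^+\text{ is an expansion of some }x_0\in x\}\quad\text{for compound }x.
\end{equation*}
To justify the recursion, put $\mu(x)=\rk(x)<\delta$ when all labels of~$x$ lie in~$Q$. Otherwise, the maximal rank of a label has the form $1+\rho$ with $\rho<\gamma$, and we put $\mu(x)=\delta+\rho$. In the definition of~$F(x)$ we always have $\mu(x_0^+)<\mu(x)$. Indeed, the first case yields $x_0^+=x_0$, while the maximal rank of a label decreases in the second. It also follows that we have $\rk(F(x))\leq\mu(x)<\delta+\gamma$. The support of $F(x)$ is contained in the finite union of the supports of the labels of~$x$. Hence $F$ has values in $H_{\delta+\gamma}(Q)$.

Finally, we use induction on $\mu(x)$ to show that $x\rhd y$ entails $F(x)\not\leq F(y)$ for regular terms. For $x=[q]$, this follows from the observation about supports. When $x$ is compound but $y$ is not, $F(x)$ is a set and $F(y)$ is an urelement. When both terms are compound, pick $x_0\in x$ with $x_0\rhd y_0$ for all $y_0\in y$. By~(\ref{eq:expand}) and the induction hypothesis, $F(x_0^+)$ lies below no element of~$F(y)$. In view of~(\ref{eq:G}), we can conclude that $F\circ G$ is order reflecting.
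\end{proof}

To apply the proposition, we need incomparable copies of a given order.

\begin{definition}
An ordinal $\zeta$ is abundant in a quasi order~$Z$ if $\zeta\sqcup\ldots\sqcup\zeta\tl Z$ holds for any finite number of summands.
\end{definition}

It turns out that such copies exist even when the urelements are linearly ordered.

\begin{lemma}\label{lem:abundant}
For $Z=H_{\omega^\beta}(2+\xi)$ with $0<\beta\leq\omega_1$, any $\zeta<o(Z)$ is abundant in~$Z$.
\end{lemma}
\begin{proof}
For $0<q<2+\xi$, let $\|y\|_q$ be the order type of the positions at which $\sigma(y)$ has an entry~$\geq q$. By Lemma~\ref{lem:sigma}, this is monotone in~$y$. Call $B\subseteq Z$ bounded if there are $q>0$ and $\eta<\omega^\beta$ with $\|y\|_q<\omega^\eta$ for all $y\in B$.

Any set $L_Z(x)$ is bounded. Indeed, for $q=\max(\supp(x)\cup\{1\})$ and $\eta=\rk(x)$, an inequality $\|y\|_q\geq\omega^\eta$ entails $\sigma(x)\leq\sigma(y)$. Given $\zeta<o(Z)$, we get $\zeta\tl L_Z(x)$ for some~$x$, due to~(\ref{eq:residual}). So it suffices to show that any bounded~$B$ admits a bounded~$B'$ with $B\sqcup B\tl B'$.

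Let $q$ and $\eta$ witness that $B$ is bounded. We write $y^\circ$ for the result of replacing each urelement $p$ in~$y$ by the set $\{p,\tau_{\eta+4}(0)\}$ of rank $\eta+5$. Then $x\not\leq y$ entails $x^\circ\not\leq y^\circ$, by induction on~$x$. Indeed, an urelement $x\not\leq y$ exceeds all elements of $\supp(y)\cup\{0\}=\supp(y^\circ)$. When $x$ is a set and $y$ is an urelement, we have $\rk(x^\circ)>\rk(y^\circ)$. For two sets, the induction hypothesis applies. Up to equivalence, $\sigma(y^\circ)$ results from $\sigma(y)$ when each entry~$p$ is replaced by~$\sigma(p^\circ)$. So for $y\in B$ we have
\begin{equation*}
\rk(y^\circ)=\eta+5+\rk(y)\quad\text{and}\quad\|y^\circ\|_q=\omega\cdot\|y\|_q\leq\omega^{\eta+1}.
\end{equation*}
Now consider $a_0=\tau_{\eta+3}(q)$ and $a_1=\{\tau_{\eta+1}(q),\tau_{\eta+3}(0)\}$, for which we compute
\begin{equation*}
\rk(a_0)=\eta+3,\quad\|a_0\|_q=\omega^{\eta+3},\quad\rk(a_1)=\eta+4,\quad\|a_1\|_q=\omega^{\eta+2}.
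\end{equation*}
It follows that $a_0,a_1$ and $y^\circ$ are pairwise incomparable for any $y\in B$. For $x,y\in B$, an inequality $\{x^\circ,a_i\}\leq\{y^\circ,a_j\}$ will thus force $i=j$ and $x\leq y$. The sets $\{y^\circ,a_j\}$ lie in~$Z$, since $\omega^\beta$ is closed under addition. In view of $\|\{y^\circ,a_j\}\|_q\leq\omega^{\eta+4}$, they form a bounded set~$B'$.
\end{proof}

We can now carry out the first of our two inductions on dilators.

\begin{theorem}\label{thm:lower}
We have $\vb_\beta(\xi)\leq o(H_{\omega^\beta}(2+\xi))$ for $0<\beta\leq\omega_1$ and any~$\xi$.
\end{theorem}
\begin{proof}
We argue by induction on~$D_{\beta,\xi}$ and verify the conditions from Proposition~\ref{prop:veblen} for $\kappa=o(Z)$ with $Z=H_{\omega^\beta}(2+\xi)$. The set $L_Z(1)$ contains the chain of towers $\tau_\eta(0)$ for $\eta<\omega^\beta$, while $L_Z(\{0\})$ contains all urelements. By~(\ref{eq:residual}) we get $\omega^\beta<\kappa$ and $\xi<\kappa$, which yields~(i). For $\xi'<\xi$, the set $L_Z(2+\xi')$ contains $H_{\omega^\beta}(2+\xi')$. So (ii) follows from the induction hypothesis.

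Now consider an infinite $\zeta<\kappa$. The previous lemma provides $\zeta\sqcup\zeta\tl Z$, which shows in particular that $\kappa>\omega$ is a limit. To establish~(iii), it is enough to prove $\varphi_{\beta'}(\zeta)\leq\kappa$ for $\beta'<\beta$, since $\kappa$ is then a fixed point of~$\varphi_{\beta'}$. We have $\zeta\times\omega\tl\pf(\zeta\sqcup\zeta)$, by putting one component into each summand. So Lemmas~\ref{lem:exp} and~\ref{lem:pf} yield
\begin{equation*}
\varphi_0(\zeta)\tl\pf(\zeta\times\omega)\tl\pf(\pf(Z))\tl Z.
\end{equation*}
For $0<\beta'<\beta$, we use the induction hypothesis for $D_{\beta',\zeta}$ and Proposition~\ref{prop:compose} to get
\begin{equation*}
\varphi_{\beta'}(\zeta)\tl H_{\omega^{\beta'}}(\zeta)\tl H_{\omega^{\beta'}+\omega^\beta}(2+\xi)=Z,
\end{equation*}
where we rely on $2+\zeta=\zeta$ and $\omega^{\beta'}+\omega^\beta=\omega^\beta$.
\end{proof}

The following will cover levels that are not additively principal.

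\begin{corollary}\label{cor:lower}
Let $\lambda$ be zero or a countable limit. If an infinite ordinal $\zeta$ is abundant in $H_\gamma(Q)$, then $\Phi_\lambda(\zeta)$ is abundant in $H_{\lambda+\gamma}(Q)$.
\end{corollary}
\begin{proof}
By iteration along the Cantor normal form, we may assume $\lambda=\omega^\beta$ with $\beta>0$. Let $P$ be a disjoint union of $n$ copies of~$\zeta$. Elements of $H_\lambda(P)$ are incomparable when their supports lie in different copies. By the theorem, it follows that a disjoint union of $n$ copies of $\varphi_\beta(\zeta)$ has an order reflecting map into~$H_\lambda(P)$. The assumption gives $P\sqcup P\tl H_\gamma(Q)$, so that Proposition~\ref{prop:compose} applies.
\end{proof}

\section{A Ramsey Theorem with Ordinal Bounds}\label{sect:ramsey}

In this section, we show that the values of $\varphi_\beta$ satisfy a partition property for colourings that are determined after fewer than $1+\omega^\beta$ steps. The argument iterates the classical passage to end-homogeneous sets. For barriers on~$\mathbb N$, bounds in terms of the same compositions of Veblen functions have been obtained by A.~Marcone, A.~Montalb\'an and A.~Volpi~\cite{MMV}. We give a direct proof of a version that applies to the bad sequences of any wqo.

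From now on, the letters $s,u,v,w$ denote finite sequences unless noted otherwise. Concatenation is written as juxtaposition, and an entry~$a$ is identified with the sequence~$\langle a\rangle$.

\begin{definition}\label{def:family}
A family is a non-empty set $\cU$ of finite sequences that is closed under subsequences and has no infinite branch. For $s\in\cU$, we have a subfamily $\cU_s=\{u\,|\,su\in\cU\}$. The rank of a family is given by $|\cU|=\sup\{|\cU_a|+1\,|\,\langle a\rangle\in\cU\}$.

A clock on~$\cU$ is a map $r$ from $\cU$ into the ordinals such that each $sa\in\cU$ satisfies $r(sa)<r(s)$ or $r(sa)=r(s)=0$. A colouring for~$r$ is a function~$c$ with domain $\{s\in\cU\,|\,r(s)=0\}$ such that we have $c(su)=c(s)$ whenever both sides are defined.
\end{definition}

By~(\ref{eq:residual}), the finite bad sequences in a wqo~$Q$ form a family of rank~$o(Q)$. If some function on entries sends all members of a family $\cU$ into a family~$\cV$, the image is a subfamily of~$\cV$ with rank at least~$|\cU|$. Let us record some further basic facts.

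\begin{lemma}\label{lem:family}
(a) A clock $r$ on $\cU$ with $r(\es)<1+|\cU|$ assumes the value zero.

(b) Assume $\delta<\kappa\leq|\cU|$ for an $\varepsilon$-number~$\kappa$. Then $\cU[\delta]=\{s\in\cU\,|\,\delta<|\cU_s|\}$ is a family of rank at least~$\kappa$.

(c) Assume that we have $|\cU|\geq\omega^\zeta$ and that the possible entries are divided into finitely many classes. Then one of the subfamilies $\cU^i$ of sequences with all entries in the $i$-th class has rank at least~$\omega^\zeta$.
\end{lemma}
\begin{proof}
(a) If $r$ has no zero, induction on $r(s)$ yields $1+|\cU_s|\leq r(s)$.

(b) When $s'$ is a subsequence of~$s$, we have $\cU_s\subseteq\cU_{s'}$. So $\cU[\delta]$ is a family. By induction on~$\zeta$, we see that $|\cU_s|\geq\delta+1+\zeta$ entails $|\cU[\delta]_s|\geq\zeta$. It remains to observe $\delta+1+\kappa=\kappa$.

(c) Write $s^i$ for the subsequence of $s$ that consists of the entries from the $i$-th class. The natural sum of the ordinals $|(\cU^i)_{s^i}|$ decreases when $s$ is extended. Hence $|\cU|$ is at most the natural sum of the~$|\cU^i|$. Now use that $\omega^\zeta$ is closed under natural sums.
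\end{proof}

The following construction will be used twice.

\begin{definition}\label{def:fusion}
Consider a family $\cU$ and strictly increasing ordinals $\kappa_\zeta<|\cU|$ for $\zeta<\theta$. By a node, we mean a non-empty strictly decreasing sequence of ordinals below~$\theta$. A fusion assigns an entry $a(t)$ and a family $\cV(t)$ to each node~$t$, by the following recursion. We start with $\cV(\es)=\cU$. When $t$ extends $t'$ by a last ordinal~$\zeta$, we inductively have $|\cV(t')|>\kappa_\zeta$. We pick $a(t)$ with $|\cV(t')_{a(t)}|\geq\kappa_\zeta$. As $\cV(t)$ we may then take any subfamily of $\cV(t')_{a(t)}$ that has rank at least~$\kappa_\zeta$.

A chain is a finite sequence of nodes in which each is a proper initial segment of the next. We write $\cC$ for the family of chains. For $s=\langle t_0,\ldots,t_k\rangle\in\cC$ we put $\overline s=\langle a(t_0),\ldots,a(t_k)\rangle$ and $\cV(s)=\cV(t_k)$.
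\end{definition}

We have $|\cC|\geq\theta$, and only finitely many chains end in a given node. Since families are closed under subsequences, we also get
\begin{equation}\label{eq:fusion}
su\in\cC\text{ and }w\in\cV(su)\quad\Rightarrow\quad\overline uw\in\cV(s).
\end{equation}
For empty~$s$, this says that $\overline uw$ lies in~$\cU$.

\begin{theorem}\label{thm:ramsey}
Consider a value $\kappa$ of $\varphi_\beta$ and a family $\cU$ with $|\cU|\geq\kappa$. Let $r$ be a clock on~$\cU$ with $r(\es)<1+\omega^\beta$, and let $c$ be a colouring for~$r$ with finite range. Then $c$ assumes a single value on some subfamily of rank at least~$\kappa$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:family}(a) and $\kappa\geq\omega^\beta$, at least one value is assumed on any subfamily of this rank. We use induction on~$\beta$. For $\beta=0$ we have $r(\es)\leq1$. So $c$ is constant or determined by the first entry of its argument, and Lemma~\ref{lem:family}(c) applies.

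For $\beta>0$, we have $r(\es)<1+\omega^{\beta'}\cdot n$ with $\beta'<\beta$ and $0<n<\omega$. We fix $\beta'$ and $\kappa$ and use a side induction on~$n$. If we have $r(\es)<1+\omega^{\beta'}$, the main induction hypothesis applies, due to $\kappa=\varphi_{\beta'}(\kappa)$. Otherwise, we form a fusion with $\theta=\kappa$ and $\kappa_\zeta=\varphi_{\beta'}(\zeta)$. At each node~$t$, we consider the finitely many chains~$s$ that end in~$t$ and satisfy $r(\overline s)<1+\omega^{\beta'}$. For each of them in turn, we apply the main induction hypothesis to the clock $w\mapsto r(\overline sw)$ and the colouring $w\mapsto c(\overline sw)$. In this way we ensure that the latter assumes a single value $d(s)$ on~$\cV(t)$.

We obtain a clock $r^*$ on $\cC$ by setting
\begin{equation*}
r^*(s)=\begin{cases}
0 & \text{if }r(\overline s)<1+\omega^{\beta'},\\
1+\rho & \text{if }r(\overline s)=1+\omega^{\beta'}+\rho.
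\end{cases}
\end{equation*}
It satisfies $0<r^*(\es)<1+\omega^{\beta'}\cdot(n-1)$. Given $r^*(s)=0$, we put $c^*(s)=d(s_0)$ for the shortest initial segment $s_0$ of~$s$ with $r^*(s_0)=0$. By the side induction hypothesis, $c^*$ assumes a single value on a family $\mathcal D\subseteq\cC$ of rank at least~$\kappa$. Due to~(\ref{eq:fusion}), we have $c(\overline s)=c^*(s)$ whenever the left side is defined. So $\{\overline s\,|\,s\in\mathcal D\}\subseteq\cU$ is as required.
\end{proof}

\section{Bounding Bad Sequences by~$\varphi$}\label{sect:upper}

In this section, we prove upper bounds that match the lower bounds from Section~\ref{sect:lower}. We then derive the theorems from the introduction. Throughout, $Q$ denotes a wqo.

Nash-Williams has shown how a bad sequence of hereditary sets can be unfolded into a bad array of urelements. We need a finite version of this notion, which takes into account that a set never lies below an urelement.

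\begin{definition}\label{def:array}
A bad $Q$-array of level~$\delta$ on a family~$\cU$ consists of a clock~$r$ with $0<r(\es)\leq1+\delta$ and a colouring~$c$ for~$r$ with values in~$Q$, such that
\begin{enumerate}[label=(\roman*)]
\item $c$ assumes only finitely many values on the sequences with a given first entry,
\item for $auv\in\cU$ with $r(au)=0<r(u)$ and $r(uv)=0$, we have $c(au)\not\leq c(uv)$.
\end{enumerate}
Let $A_\delta(Q)$ be the supremum of the ranks of all families that carry such an array, where we allow the value~$\infty$ for the time being.
\end{definition}

The value $A_\delta(Q)$ is monotone in~$\delta$. A bad array remains bad when we restrict it to a subfamily, or when we replace $r$ by another clock with the same zeros.

\begin{lemma}\label{lem:array}
We have $A_0(Q)\leq o(Q)$ and $o(H_\delta(Q))\leq A_\delta(Q)$.
\end{lemma}
\begin{proof}
At level zero, condition~(ii) with $u=\es$ shows that $a\mapsto c(a)$ sends the members of~$\cU$ to bad sequences. This yields the first inequality.

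For the second one, let $\cU$ be the family of bad sequences in~$H_\delta(Q)$. We define $f(s)\in H_\delta(Q)$ for non-empty $s\in\cU$ by recursion on the length, starting with $f(a)=a$. If $f(au)$ is an urelement, put $f(aub)=f(au)$. Otherwise, let $f(aub)$ be an element of~$f(au)$. When $f(ub)$ is a set with $f(au)\not\leq f(ub)$, we choose this element so that it lies below no element of~$f(ub)$. Put $r(\es)=1+\delta$ and $r(s)=\rk(f(s))$, and let $c(s)=f(s)$ when this is an urelement. Condition~(i) holds since $c(au)$ lies in~$\supp(a)$.

By induction on the length of~$u$, we show that $aub\in\cU$ and $r(u)>0$ entail $f(au)\not\leq f(ub)$. For $u=\es$, this holds because $ab$ is bad. For $u=u'b'$, we know that $f(u)$ is a set, and we inductively have $f(au')\not\leq f(u)$. So $f(au)$ lies below no element of~$f(u)$, and in particular not below~$f(ub)$. In the situation of condition~(ii), the sequence $v$ has a first entry~$b$. We get $c(au)\not\leq f(ub)$ and $c(uv)\in\supp(f(ub))$, so that we have $c(au)\not\leq c(uv)$.
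\end{proof}

Let us fix an ordinal $\beta$ and a bad array $(r,c)$ on~$\cU$. We say that $s\in\cU$ is low on a family $\cV\subseteq\cU_s$ if there is a clock $r'$ on~$\cV$ with $r'(\es)<1+\omega^\beta$ such that $r'(w)=0$ is equivalent to $r(sw)=0$. This property is inherited by subfamilies, and it is automatic for $r(s)<1+\omega^\beta$. The two alternatives in the next lemma will lead to the two kinds of predecessors from Section~\ref{sect:dil}.

\begin{lemma}\label{lem:dichotomy}
Assume that $as$ is low on~$\cV$ and that we have $|\cV|\geq\kappa$ for a value $\kappa$ of~$\varphi_\beta$. Then there is a family $\cW\subseteq\cV$ with $|\cW|\geq\kappa$ on which $w\mapsto c(asw)$ assumes a single value~$q$, such that one of the following holds:
\begin{enumerate}[label=(\Roman*)]
\item the sequence $s$ is low on~$\cW$,
\item we have $q\not\leq c(sw)$ for all $w\in\cW$ with $r(asw)=r(sw)=0$.
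\end{enumerate}
If we have $s=\es$ and $A_\eta(Q)<\kappa$ for all $\eta<\omega^\beta$, then (I) is impossible.
\end{lemma}
\begin{proof}
Let $r'$ witness that $as$ is low. Given $r'(w)=0$, write $w_0$ for the shortest initial segment of~$w$ with $r'(w_0)=0$. We colour $w$ by the value $c(asw)$ together with the information whether $r(sw_0)$ is zero. This colouring has finite range. By Theorem~\ref{thm:ramsey}, it assumes a single value on a suitable~$\cW$.

If we always have $r(sw_0)>0$, condition~(ii) of Definition~\ref{def:array} with $u=sw_0$ yields~(II). Otherwise, $r'(w)=0$ entails $r(sw)=0$ for $w\in\cW$. We then get a witness for~(I) if we change $r'(w)$ to zero whenever we have $r(sw)=0$. Finally, (I) for $s=\es$ means that $\cW$ carries a bad array of some level $\eta<\omega^\beta$, so that we get $\kappa\leq A_\eta(Q)$.
\end{proof}

The following provides a converse to the composition law from Proposition~\ref{prop:compose}.

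\begin{proposition}\label{prop:step}
(a) If $\kappa>o(Q)$ is a value of~$\varphi_\beta$, we have $A_\eta(Q)<\kappa$ for all $\eta<\omega^\beta$.

(b) We have $A_{\omega^\beta+\gamma}(Q)\leq\varphi_\beta\big(o(Q)+1+A_\gamma(Q)\big)$ whenever $A_\gamma(Q)$ is an ordinal.
\end{proposition}
\begin{proof}
We prove both parts by a simultaneous induction on~$\beta$. For $\beta=0$, part~(a) holds by Lemma~\ref{lem:array}. For $\beta>0$, the ordinal $\kappa$ is closed under addition and under $\varphi_{\beta'}$ for $\beta'<\beta$. So part~(b) for~$\beta'$ yields $A_{\omega^{\beta'}\cdot n}(Q)<\kappa$ by induction on $n<\omega$. This suffices for~(a), since the ordinals $\omega^{\beta'}\cdot n$ are cofinal in~$\omega^\beta$.

Aiming at a contradiction, we now assume that (b) is refuted by a bad array $(r,c)$ of level $\omega^\beta+\gamma$ on a family~$\cU$. We can then form a fusion with
\begin{equation*}
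\theta=A_\gamma(Q)+1\quad\text{and}\quad\kappa_\zeta=\varphi_\beta(o(Q)+1+\zeta).
\end{equation*}
To determine $\cV(t)$, we go through the chains~$s$ that end in~$t$, longer chains first. If $\overline s$ is low on the family that we have reached at this point, we shrink that family according to Lemma~\ref{lem:dichotomy} (with $\kappa=\kappa_\zeta$ for the last ordinal $\zeta$ of~$t$). We then say that $s$ is settled, and we write $q(s)$ for the value provided by the lemma. The empty chain is not settled.

Write $s^-$ for $s$ without its first node. If $s$ is settled but $s^-$ is not, then alternative~(II) holds for~$s$. Indeed, when $s^-$ is non-empty, it is considered after~$s$ at the same node, so that (I) would cause it to be settled. When $s^-$ is empty, (I) is excluded by part~(a).

We now define an array on~$\cC$. If the chain $s$ has a settled initial segment, let $s_0$ be the shortest one and put $r^*(s)=0$ as well as $c^*(s)=q(s_0)$. For any other non-empty chain, we must have $r(\overline s)=1+\omega^\beta+\rho$ with $\rho<\gamma$, and we put $r^*(s)=1+\rho$. Together with $r^*(\es)=1+\gamma$, this yields a clock. Condition~(i) of Definition~\ref{def:array} is inherited, since $q(s_0)$ is a value of $c$ on an extension of~$\overline{s_0}$.

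To verify condition~(ii), consider a chain $tuv$ with $r^*(tu)=0<r^*(u)$ and $r^*(uv)=0$. Let $s_0$ and $s_1$ be the shortest settled initial segments of $tu$ and~$uv$, respectively. Then $s_0^-$ is an initial segment of~$u$, so that it is not settled and (II) holds for~$s_0$. Since $\overline{s_i}$ is low on~$\cV(s_i)$, we learn from~(\ref{eq:fusion}) that both $\overline{tuv}$ and $\overline{uv}$ are low on~$\cV(tuv)$. The maximum of two clocks that witness this is a clock with initial value below $1+\omega^\beta\leq1+|\cV(tuv)|$. By Lemma~\ref{lem:family}(a), we find a $w\in\cV(tuv)$ with $r(\overline{tuv}\,w)=r(\overline{uv}\,w)=0$. Using (\ref{eq:fusion}) and~(II), we obtain
\begin{equation*}
c^*(tu)=q(s_0)\not\leq c(\overline{uv}\,w)=q(s_1)=c^*(uv).
\end{equation*}
So $\cC$ carries a bad array of level~$\gamma$, against $|\cC|\geq\theta>A_\gamma(Q)$.
\end{proof}

For $\gamma=0$, the bound from part~(b) is not yet sharp. We improve it by our second induction on dilators, in which part~(a) accounts for all predecessors $D_{\beta',\zeta}$ with~$\beta'<\beta$.

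\begin{theorem}\label{thm:upper}
We have $A_{\omega^\beta}(Q)\leq\vb_\beta(\xi)$ for $\beta>0$ and $o(Q)=2+\xi$.
\end{theorem}
\begin{proof}
Put $\delta=\omega^\beta$ and $\kappa=\vb_\beta(\xi)$, and assume that the claim holds for all $\xi'<\xi$. By Proposition~\ref{prop:veblen}, the ordinal $\kappa$ is a value of $\varphi_\beta$ that exceeds $\beta$ and~$\xi$. As it is an $\varepsilon$-number, it also exceeds $\delta$ and~$o(Q)$.

Towards a contradiction, consider a bad array $(r,c)$ of level~$\delta$ on a family~$\cU$ with $|\cU|>\kappa$. Pick an entry~$a$ with $|\cU_a|\geq\kappa$. In view of $r(a)<\delta$, we can apply Lemma~\ref{lem:dichotomy} with $s=\es$. Due to Proposition~\ref{prop:step}(a), we obtain $\cW$ and~$q$ as in alternative~(II). By Lemma~\ref{lem:family}(b), the family $\cW'=\cW[\delta]$ has rank at least~$\kappa$. For $w\in\cW'$ with $r(w)=0$, part~(a) of the same lemma provides a $v\in\cW_w$ with $r(awv)=0$. This yields $q\not\leq c(wv)=c(w)$. So the restriction of our array to~$\cW'$ has values in $Q'=L_Q(q)$.

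If we have $o(Q')=2+\xi'$, then (\ref{eq:residual}) gives $\xi'<\xi$. The induction hypothesis leads to the contradiction $\kappa\leq A_\delta(Q')\leq\vb_\beta(\xi')<\kappa$.

It remains to consider $o(Q')\leq1$, which means that $p\leq p'$ holds for all $p,p'\in Q'$. The family $\cW'[\delta]$ does again have rank at least~$\kappa$, so that it contains a zero of~$r$. A shortest zero has the form $bu$ with $r(u)>0$. Since we have $r(u)\leq\delta<|\cW'_{bu}|$, there is a $v$ with $buv\in\cW'$ and $r(uv)=0$. But then $c(bu)\not\leq c(uv)$ holds in~$Q'$, which is impossible.
\end{proof}

We are now in a position to prove the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\kappa=\Phi_\gamma(\vb_\beta(\xi))$. As $\lambda\leq\omega_1$ is a limit, we have $0<\beta\leq\omega_1$, while $\gamma$ is zero or a countable limit. By Theorem~\ref{thm:lower} and Lemma~\ref{lem:abundant}, any infinite $\zeta<\vb_\beta(\xi)$ is abundant in $H_{\omega^\beta}(2+\xi)$. Using Corollary~\ref{cor:lower} and Lemma~\ref{lem:sigma}(a), we get
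\begin{equation*}
\Phi_\gamma(\zeta)\tl H_\lambda(2+\xi)\tl H_\lambda(Q)\tl S_{\omega^\lambda}(Q).
\end{equation*}
Since $\Phi_\gamma$ is continuous, this shows $\kappa\leq o(S_{\omega^\lambda}(Q))$.

For the converse, we start with Theorem~\ref{thm:upper} and apply Proposition~\ref{prop:step}(b) to each summand of~$\gamma$, from right to left. At each stage, the current bound is an $\varepsilon$-number above~$o(Q)$, which absorbs the summand $o(Q)+1$. Together with Lemma~\ref{lem:array}, we learn that $Z=H_\lambda(Q)$ satisfies $o(Z)\leq A_\lambda(Q)\leq\kappa$.

Now consider a non-empty transfinite sequence $u$ in $S=S_{\omega^\lambda}(Q)$. By Lemma~\ref{lem:sigma}(b), it is equivalent to a sum $\sigma(x_1)+\ldots+\sigma(x_n)$, where a comparison of lengths shows $x_i\in Z$. Since $\lambda$ is a limit, the set $x=\{x_1,\ldots,x_n\}$ lies in~$Z$, and we have $u\leq\sigma(x)$. When we decompose an element of $L_S(u)$ in the same way, all summands must thus come from~$L_Z(x)$. This yields $L_S(u)\tl L_Z(x)^*$. As $\kappa>o(L_Z(x))$ is an $\varepsilon$-number, Theorem~\ref{thm:higman} gives $o(L_S(u))<\kappa$. The same is trivial for empty~$u$, so that we get $o(S)\leq\kappa$ by~(\ref{eq:residual}).
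\end{proof}

The result for arbitrary lengths relies on the same ingredients.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
First assume $o(Q)<\xi$. Each value $\Phi_\gamma(\xi)\geq\xi$ is closed under addition. So Lemma~\ref{lem:array} and Proposition~\ref{prop:step}(b) yield
\begin{equation*}
o(H_\gamma(Q))\leq A_\gamma(Q)<\Phi_\gamma(\xi)
\end{equation*}
for any~$\gamma$, by induction on the length of its Cantor normal form. For $\alpha\geq\omega^\omega$, the ordinal $\Phi_\delta(\xi)$ is an $\varepsilon$-number, and Lemma~\ref{lem:sigma} gives $S_\alpha(Q)\tl H_\delta(Q)^*$. We get $o(S_\alpha(Q))<\Phi_\delta(\xi)$ by Theorem~\ref{thm:higman}. For $\omega^k\leq\alpha<\omega^{k+1}$, the decompositions from Lemma~\ref{lem:sigma}(b) have a bounded number of summands of rank~$k$, while all others have smaller rank. So $S_\alpha(Q)$ has an order reflecting map into a finite disjoint union of finite products of the orders $H_k(Q)$ and $H_{k-1}(Q)^*$. These have maximal order type below $\Phi_{k+1}(\xi)$, which is closed under natural sums and products.

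For the converse inequality, consider an infinite $\zeta<\xi$. By continuity, it suffices to find a $Q$ with $o(Q)<\xi$ and $\Phi_\delta(\zeta)\leq o(S_\alpha(Q))$. When we have $\alpha=\omega_1$, we can take $Q=\zeta$ by Theorem~\ref{thm:main}. Otherwise we use the orders $Q_m=\zeta\times\mathbb N^{m+2}$, which satisfy $o(Q_m)<\xi$ because $\rho$ is a limit. Lemma~\ref{lem:exp} yields $\Phi_m(\zeta)\times\mathbb N^2\tl\pf^m(Q_m)$. As $\mathbb N^2$ contains antichains of any finite size, $\Phi_m(\zeta)$ is abundant in $\pf^m(Q_m)$ and hence in $H_m(Q_m)$.

For $\omega^\omega\leq\alpha<\omega_1$, we write $\delta=\lambda+m$ with a limit~$\lambda$ and $m<\omega$. Corollary~\ref{cor:lower} and the minimality of~$\delta$ give
\begin{equation*}
\Phi_\delta(\zeta)=\Phi_\lambda(\Phi_m(\zeta))\tl H_\delta(Q_m)\tl S_\alpha(Q_m).
\end{equation*}
For $\omega^k\leq\alpha<\omega^{k+1}$, put $m=k-1$ and $Z=\pf^m(Q_m)$. We map $Z^*$ into $S_\alpha(Q_m)$ by sending $\langle x_1,\ldots,x_n\rangle$ to $\sigma(x_1)+\ldots+\sigma(x_n)$. Here all summands have length~$\omega^m$. An embedding between two such sums maps a tail of each summand cofinally into a summand of the target, so that different summands go to different ones. Hence our map is order reflecting. Theorem~\ref{thm:higman} yields $o(S_\alpha(Q_m))\geq o(Z^*)\geq\Phi_{m+2}(\zeta)=\Phi_\delta(\zeta)$.
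\end{proof}

We conclude with an order-theoretic characterization of the Feferman-Sch\"utte ordinal and its successors in the $\Gamma$-hierarchy.

\begin{remark}
For $\omega<\kappa\leq\omega_1$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item we have $o(S_\alpha(Q))<\kappa$ for all $\alpha<\kappa$ and all wqos $Q$ with $o(Q)<\kappa$,
\item we have $\varphi_\beta(\xi)<\kappa$ for all $\beta,\xi<\kappa$.
\end{enumerate}
Indeed, (ii) makes $\kappa$ a fixed point of $\Phi_\delta$ for each $\delta<\kappa$, so that (i) follows from the first paragraph of the previous proof (with $\xi=\kappa$). Conversely, (i) for $\alpha=\omega$ shows that $\kappa$ is an $\varepsilon$-number, due to Theorem~\ref{thm:higman}. For $0<\beta<\kappa$, we may then apply Theorem~\ref{thm:main} with $\lambda=\omega^\beta$ and $Q=2+\xi$ to get~(ii). In particular, $\Gamma_0$ is the first ordinal above $\omega$ that is closed under the construction of Nash-Williams.
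\end{remark}

\end{document}
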